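\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Finite-energy solutions on Lipschitz domains]{Global finite-energy solutions \\ to a Cahn--Hilliard cross-diffusion system \\ in lymphangiogenesis on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A degenerate Cahn--Hilliard cross-diffusion system for the fiber volume fraction and the solute concentration in a collagen gel is shown to have a global weak solution for every initial datum of finite energy, in every bounded Lipschitz domain, and in every space dimension. Existence was previously known in $C^2$ domains of dimension at most four, for initial fractions bounded away from the pure phases. For the coefficients considered in that work, the solutions converge exponentially fast to the constant state. Initial data containing pure phases are shown to force a loss of $H^2$ regularity. The proofs rest on an entropy whose weight compares the distance of the fiber fraction from the pure phases with the squared distance from the boundary, and on an elliptic inequality for positive functions that needs no boundary regularity.
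\end{abstract}

\maketitle

\section{Introduction}

Roose and Fowler \cite{RoFo08} explained the pre-patterning of lymphatic vessels by the interaction of a collagen gel with a solute. A thermodynamically consistent version of their model was derived by J\"ungel and Wang \cite{JuWa24}. Its unknowns, the fiber volume fraction $\phi(t,x)$ and the solute concentration $c(t,x)$, satisfy
\begin{align}
  \pa_t\phi &= \diver\big(M(\phi)(\na\mu-c\na p)\big), \label{m1} \\
  \pa_t c &= -\diver\big(cM(\phi)(\na\mu-c\na p)\big)
  + \diver(ce^{-\phi}\na p), \label{m2} \\
  \mu &= -\Delta\phi+\pa_\phi f(\phi,c), \quad p=\pa_c f(\phi,c)=c+1-\phi
  \label{m3}
\end{align}
for $t>0$ in a bounded domain $\Omega\subset\R^d$. The mobility and the energy density are
\begin{align*}
  M(\phi) &= m(\phi)^2, & m(\phi) &= \phi(1-\phi), \\
  f(\phi,c) &= F(\phi)+\chi m(\phi)+\frac{c^2}{2}+c(1-\phi), &
  F(\phi) &= \phi\log\phi+(1-\phi)\log(1-\phi),
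\end{align*}
where $\chi\ge0$ is the Flory--Huggins parameter. Note that $F''=1/m$. We prescribe
\begin{equation}\label{bic}
  (\phi,c)(0)=(\phi_0,c_0)\ \mbox{in }\Omega, \qquad
  \na\phi\cdot\nu=0\ \mbox{and zero normal fluxes on }\pa\Omega.
\end{equation}
The free energy
$$
  E(\phi,c)=\int_\Omega\Big(\frac12|\na\phi|^2+f(\phi,c)\Big)dx
$$
is finite for all data in the class
\begin{equation}\label{data}
  \phi_0\in H^1(\Omega),\quad 0\le\phi_0\le1,\qquad
  c_0\in L^2(\Omega),\quad c_0\ge0,
\end{equation}
and every physically admissible state of finite energy belongs to this class. The purpose of this paper is to solve \eqref{m1}--\eqref{bic} globally in time under the sole assumption \eqref{data}.

\subsection{State of the art}

The closest result is due to J\"ungel and Li \cite[Theorem 1.2]{JuLi25}. For $\chi=1$, they construct global weak solutions under three further conditions:
$$
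  d\le4,\qquad \pa\Omega\in C^2,\qquad
  0<\phi_*\le\phi_0\le1-\phi_*\quad\mbox{for some constant }\phi_*.
$$
In \cite{JuLi24}, the same authors admit pure phases for a fractional variant of the system, but with a nondegenerate mobility and in smooth domains with $d\le3$. Numerical schemes are analyzed in \cite{JuWa24,WKY24}. We have found no result on the large-time behavior of \eqref{m1}--\eqref{bic}. For a different Cahn--Hilliard cross-diffusion system, exponential stability of the constant state is proved in \cite{CEMP23}.

If $c_0=0$, the system reduces to the degenerate Cahn--Hilliard equation. The existence theory of Elliott and Garcke \cite{ElGa96} uses the entropy $\Phi$ with $\Phi''=1/M$, which goes back to Bernis and Friedman \cite{BeFr90}. For our mobility, $\Phi(\phi_0)$ is integrable only if $\log m(\phi_0)$ is. Data of infinite entropy were treated for the thin-film equation by means of power-type entropies, in one dimension in \cite{BBD95,BePu96} and in up to three dimensions by Dal Passo, Garcke, and Gr\"un \cite{DGG98}. The multidimensional argument integrates by parts up to the boundary and needs a regular or convex domain. A weaker solution concept in the periodic setting is studied in \cite{DaDu16}. Concave mobilities are treated by gradient-flow methods in convex domains in \cite{LMS12} and in smooth nonconvex domains in \cite{Mur26}. Conti, Giorgini, and Ricchi \cite{CGR26} obtain finite-energy solutions for a linearly degenerate mobility and the de Gennes energy in smooth three-dimensional domains. As far as we know, our existence result on Lipschitz domains is new even for $c_0=0$.

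\subsection{Key ideas}

With $I=m(\phi)(\na\mu-c\na p)$, smooth solutions satisfy
$$
  \frac{dE}{dt}+\int_\Omega\big(|I|^2+ce^{-\phi}|\na p|^2\big)dx=0.
$$
In \cite{JuLi25}, the missing derivatives are recovered from the entropy $\Phi$, elliptic $H^2$ regularity, and the embedding $H^2(\Omega)\hookrightarrow W^{1,4}(\Omega)$. These three tools account for the three conditions above. We replace them as follows.

First, we use the Boltzmann entropy of the solute, a standard device for cross-diffusion systems \cite{Jue15}. It gives
$$
  \frac{d}{dt}\int_\Omega c\log c\,dx+\int_\Omega e^{-\phi}|\na c|^2dx
  =\int_\Omega\big(m(\phi)I+e^{-\phi}\na\phi\big)\cdot\na c\,dx.
$$
Thus the energy alone bounds $\na c$ in $L^2$, in any dimension.

Second, we multiply $\Phi'$ by a weight which, near $\phi=0$, behaves like
$$
  \min\{1,\phi/\rho(x)\}^\alpha,\quad\mbox{where }
  \rho(x)\approx\operatorname{dist}(x,\pa\Omega)^2
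$$
and $\alpha>0$ is small. For $\phi<\rho$ this is a power-type entropy as in \cite{DGG98}. For $\phi>\rho$ it is the classical entropy, whose dissipation $(\Delta\phi)^2$ requires no boundary regularity. The weighted entropy is of size $1/\alpha+|\log\rho|$, so it is integrable for all data \eqref{data}.

Third, the weight produces errors of the form $\alpha|\na v|^4/v^2$ on $\{v<\rho\}$, where $v$ is a positive function of $x$ and $\phi$. In a Lipschitz domain, $\Delta v$ does not control $\na^2v$. However, a positive harmonic function $h$ satisfies $|\na^2h|\le Ch/\operatorname{dist}(\cdot,\pa\Omega)^2$. As a consequence, $\Delta v$ does control $\na^2v$ on $\{v<\rho\}$; see Lemma \ref{lem.key}.

The remaining errors are supported where $\phi$ is close to $0$ or $1$. They can therefore be absorbed by the Poincar\'e inequality, which leads to exponential decay.

\subsection{Main results}

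We write $\Omega_T=(0,T)\times\Omega$, $\|\cdot\|$ for the $L^2(\Omega)$ norm, $\bar u$ for the mean of $u$ over $\Omega$, and $d_\Omega(x)=\operatorname{dist}(x,\pa\Omega)$. A field $V\in L^2(\Omega;\R^d)$ with $\diver V\in L^2(\Omega)$ has \emph{zero normal trace} if $\int_\Omega V\cdot\na\eta\,dx=-\int_\Omega\eta\diver V dx$ for all $\eta\in H^1(\Omega)$. The domain $\dom(\Delta_N)$ of the Neumann Laplacian consists of all $u\in H^1(\Omega)$ for which $\na u$ has this property. Since $\na\phi=0$ a.e.\ on $\{m(\phi)=0\}$, products of $\na\phi$ with negative powers of $m(\phi)$ are set to zero there.

\begin{definition}[Weak solution]\label{def}
A pair $(\phi,c)$ with $0\le\phi\le1$ and $c\ge0$ is a \emph{global weak solution} to \eqref{m1}--\eqref{bic} if there are a function $w$ and a vector field $I$ such that, for every $T>0$,
\begin{align*}
  &\phi\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)'),\quad
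  c\in L^\infty(0,T;L^2(\Omega)), \\
  &c,\ c^{3/2}\in L^2(0,T;H^1(\Omega)),\quad
  I,\ m(\phi)^{1/4}w,\ m(\phi)^{-1/4}\na\phi\in L^2(\Omega_T),
\end{align*}
the identities
\begin{align}
  \int_{\Omega_T}\phi\pa_t\psi\,dxdt+\int_\Omega\phi_0\psi(0)dx
  &=\int_{\Omega_T}m(\phi)I\cdot\na\psi\,dxdt, \label{w1} \\
  \int_{\Omega_T}c\pa_t\psi\,dxdt+\int_\Omega c_0\psi(0)dx
  &=\int_{\Omega_T}c\big(e^{-\phi}\na p-m(\phi)I\big)\cdot\na\psi\,dxdt,
  \label{w2} \\
  \int_{\Omega_T}m(\phi)w\psi\,dxdt
  &=-\int_{\Omega_T}\na\phi\cdot\na(m(\phi)\psi)dxdt \label{w3}
\end{align}
hold for all $\psi\in C^1([0,T]\times\overline\Omega)$ with $\psi(T)=0$, and
\begin{align}\label{w4}
  \int_{\Omega_T}I\cdot\Psi\,dxdt
  &=\int_{\Omega_T}(w+c)\diver(m(\phi)\Psi)dxdt \\
  &\phantom{xx}+\int_{\Omega_T}\big((1-2\chi m(\phi))\na\phi
  -m(\phi)c\na p\big)\cdot\Psi\,dxdt \nonumber
\end{align}
holds for all $\Psi\in L^\infty(\Omega_T;\R^d)$ with $\diver\Psi\in L^2(\Omega_T)$ and zero normal trace for a.e.\ $t$.
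\end{definition}

Identity \eqref{w3} states that $w$ is the Neumann Laplacian of $\phi$ on $\{0<\phi<1\}$. Identity \eqref{w4} is the weak form of $I=m(\phi)(\na\mu-c\na p)$ used in \cite{JuLi25}, following \cite{ElGa96}. We always choose the representative of $(\phi,c)$ that is weakly continuous in time with values in $H^1(\Omega)\times L^2(\Omega)$. In particular, \eqref{data} is necessary for a weak solution to exist. It is also sufficient.

\begin{theorem}[Global existence]\label{thm.ex}
Let $d\ge1$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\chi\ge0$, and assume \eqref{data}. Then there exists a global weak solution with the following properties, where $T>0$ is arbitrary.
\begin{enumerate}[\rm(i)]
\item For $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$,
$$
  E(\phi(t),c(t))+\int_s^t\int_\Omega\big(|I|^2+ce^{-\phi}|\na p|^2\big)dxd\tau
  \le E(\phi(s),c(s)).
$$
\item For all $\gamma>0$ and all compact sets $K\subset\Omega$,
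$$
  m(\phi)^\gamma w\in L^2(\Omega_T),\quad
  m(\phi)^{\gamma-1/2}\na\phi\in L^2(\Omega_T)\cap L^4((0,T)\times K).
$$
Moreover, $|\phi-v|\le d_\Omega^2$ for some $v\in L^2(0,T;\dom(\Delta_N))$.
\item If $\log m(\phi_0)\in L^1(\Omega)$, then $\log m(\phi)\in L^\infty(0,T;L^1(\Omega))$, hence $0<\phi<1$ a.e., and $\phi\in L^2(0,T;\dom(\Delta_N))$ with $w=\Delta\phi$. If in addition $\pa\Omega\in C^2$, then $\phi\in L^2(0,T;H^2(\Omega))$.
\end{enumerate}
\end{theorem}

The $L^4$ bound in (ii) is a weak form of the zero contact angle condition. The last statement in (ii) expresses the Neumann condition in a form that remains meaningful where $\phi$ takes the values $0$ or $1$ on $\pa\Omega$.

Part (iii) contains the existence theorem of \cite{JuLi25}. Indeed, for $d\ge2$, the Gagliardo--Nirenberg inequality applied to $c^{3/2}$ gives $c\in L^4(0,T;L^{8d/(3d-4)}(\Omega))$. Hence $\pa_tc\in L^{4/3}(0,T;W^{1,8d/(d+4)}(\Omega)')$, which is the bound proved there. (The definition in the arXiv version of \cite{JuLi25} prints the time exponent $4$ in place of $4/3$. For $d=1$, where $8d/(3d-4)$ is negative, we obtain $\pa_tc\in L^{4/3}(0,T;H^1(\Omega)')$.)

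\begin{theorem}[Exponential decay]\label{thm.decay}
Assume in addition that $\chi\le1$ and $0<\bar\phi_0<1$. There are $C,\lambda>0$, depending only on $\Omega$, $\chi$, $\bar\phi_0$, and $\bar c_0$, such that the solution constructed in Theorem \ref{thm.ex} satisfies, for all $t\ge0$,
$$
  \|\phi(t)-\bar\phi_0\|_{H^1(\Omega)}^2+\|c(t)-\bar c_0\|^2
  \le Ce^{-\lambda t}\big(\|\phi_0-\bar\phi_0\|_{H^1(\Omega)}^2
  +\|c_0-\bar c_0\|^2\big).
$$
\end{theorem}

This covers the value $\chi=1$ of \cite{JuLi25}, for which $f$ is in fact uniformly convex. Persistent patterns therefore require other coefficients; Theorem \ref{thm.ex} also applies in the nonconvex range $\chi>3/2$.

The last result shows that the weights in Definition \ref{def} are not an artifact of the proof.

\begin{proposition}[Pure phases and $H^2$ regularity]\label{prop.sharp}
Let $(\phi,c)$ be a weak solution in the sense of Definition \ref{def} or of \cite[Definition 1.1]{JuLi25}. If $\phi\in L^2(0,T;H^2_{\rm loc}(\Omega))$, then the sets $\{\phi(t)=0\}$ and $\{\phi(t)=1\}$ are independent of $t\in[0,T]$, up to null sets.
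\end{proposition}

Suppose that $\{m(\phi_0)=0\}$ has positive measure. Then no solution in the sense of \cite{JuLi25} exists, since that notion requires $\phi\in L^2(0,T;H^2(\Omega))$ and $0<\phi<1$. Furthermore, the solution of Theorem \ref{thm.decay} does not belong to $L^2(0,T;H^2_{\rm loc}(\Omega))$ for large $T$. We make no claim about uniqueness, which is open already for the scalar equation \cite{CGR26}.

Section \ref{sec.aux} contains two auxiliary results. Approximate solutions are constructed in Section \ref{sec.app}, and the weighted entropy inequality is derived in Section \ref{sec.ent}. Theorem \ref{thm.ex} is proved in Section \ref{sec.lim}, and the other two results in Section \ref{sec.long}.

\section{Auxiliary estimations}\label{sec.aux}

We use the following chain rule. It is \cite[Lemme 3.3]{Bre73}, applied in the Hilbert space $(H^1(\Omega)')^k$ to the extension of $\mathcal H$ by $+\infty$. This extension is lower semicontinuous because the sublevel sets are bounded in $L^2$.

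\begin{lemma}[Chain rule]\label{lem.chain}
Let $\mathcal H:L^2(\Omega)^k\to(-\infty,\infty]$ be convex and lower semicontinuous with bounded sublevel sets. Let $u\in H^1(0,T;H^1(\Omega)')^k$ and $\xi\in L^2(0,T;H^1(\Omega))^k$ satisfy $\xi(t)\in\pa\mathcal H(u(t))$ for a.e.\ $t$. Then $\mathcal H(u)$ is absolutely continuous on $[0,T]$, with derivative $\langle\pa_tu,\xi\rangle$.
\end{lemma}

Let $r\in C^\infty(\Omega)$ be a regularized distance \cite[Chap.~VI, Theorem 2]{Ste70}, multiplied by a constant so that
$$
  C^{-1}d_\Omega\le r\le\min\{1,d_\Omega\},\quad
  |\na r|\le C,\quad |\na^2r|\le C/r.
$$
For $0<\eps\le1$, we set
\begin{equation}\label{2.rho}
  \rho=\eps r^2,\quad\mbox{so that}\quad
  |\na\rho|\le C\rho/r,\quad |\na^2\rho|\le C\rho/r^2.
\end{equation}
Since $\Omega$ is Lipschitz, $|\{d_\Omega<t\}|\le Ct$. Hence $\log r\in L^k(\Omega)$ for every $k<\infty$.

We recall that $H^2_{\rm loc}\cap L^\infty\subset W^{1,4}_{\rm loc}$ in every dimension, by the Gagliardo--Nirenberg inequality. Let $v\in H^2_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ have a positive lower bound, and let $0\le\zeta\in W^{1,4}(\Omega)\cap L^\infty(\Omega)$ have compact support. Integrating the divergence of $\zeta^4|\na v|^2\na v/v\in W^{1,1}(\Omega)$ and using Young's inequality, we find the classical estimate (compare \cite{DGG98})
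\begin{equation}\label{2.ibp}
  \frac12\int_\Omega\zeta^4\frac{|\na v|^4}{v^2}dx
  \le C\int_\Omega\zeta^4|\na^2v|^2dx
  +4\int_\Omega\zeta^3\frac{|\na v|^2}{v}\na v\cdot\na\zeta\,dx.
\end{equation}

The next lemma replaces $H^2$ regularity. It involves no boundary condition.

\begin{lemma}[Elliptic inequality for positive functions]\label{lem.key}
Let $v\in H^1(\Omega)\cap L^\infty(\Omega)$ satisfy $\operatorname{ess\,inf}v>0$ and $\Delta v\in L^2(\Omega)$. Then, with $C$ depending only on $\Omega$,
$$
  \int_{\{v<\rho\}}\frac{|\na v|^4}{v^2}dx
  \le C\|\Delta v\|^2+C|\{v<2\rho\}|.
$$
\end{lemma}

\begin{proof}
Set $S=\{v<2\rho\}$. Interior regularity gives $v\in H^2_{\rm loc}(\Omega)$. We first claim that
\begin{equation}\label{2.hess}
  \int_S|\na^2v|^2dx\le C\|\Delta v\|^2+C|S|.
\end{equation}
Let $B$ be a ball with center $x_0\in\Omega$ and radius $R=d_\Omega(x_0)/2$, and let $B'$ be the concentric ball of radius $R/2$. Let $z\in H^2(B)\cap H_0^1(B)$ solve $\Delta z=\Delta v$. By scaling,
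$$
  \|\na^2z\|_{L^2(B)}+R^{-2}\|z\|_{L^2(B)}\le C\|\Delta v\|_{L^2(B)}.
$$
The function $h=v-z$ is harmonic in $B$ and nonnegative by the maximum principle. For $x\in B'$, the interior derivative estimate and the mean value property yield
$$
  |\na^2h(x)|\le CR^{-2-d}\int_{B(x,R/2)}h\,dy
  = CR^{-2}h(x)\le CR^{-2}\big(v(x)+|z(x)|\big).
$$
On $S\cap B'$ we have $v\le2d_\Omega^2\le CR^2$. Therefore,
$$
  \int_{S\cap B'}|\na^2v|^2dx\le C\|\Delta v\|_{L^2(B)}^2+C|S\cap B|.
$$
By Whitney's covering argument, there are countably many such balls $B$ with bounded overlap for which the balls $B'$ cover $\Omega$. Summation proves \eqref{2.hess}.

Now choose $\zeta=\min\{1,(2-v/\rho)_+\}$ in \eqref{2.ibp}. This function has compact support since $v$ has a positive lower bound. It vanishes outside $S$ and equals one on $\{v<\rho\}$. On $\{\rho<v<2\rho\}$, we have $\na\zeta=-\na v/\rho+v\na\rho/\rho^2$, and $\na\zeta=0$ a.e.\ elsewhere. Hence $\na v\cdot\na\zeta\le C\one_S|\na v|/r$. As $\sqrt v/r\le\sqrt2$ on $S$, the last term in \eqref{2.ibp} is at most
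$$
  C\int_S\bigg(\zeta^4\frac{|\na v|^4}{v^2}\bigg)^{3/4}dx
  \le\frac14\int_\Omega\zeta^4\frac{|\na v|^4}{v^2}dx+C|S|.
$$
Together with \eqref{2.hess}, this proves the lemma.
\end{proof}

\section{Approximate solutions}\label{sec.app}

We regularize the mobility but keep the logarithmic potential, as in \cite{CGR26}. The truncation of $c$ and the artificial diffusion are taken from \cite{JuLi25}. Let $0<\delta\le1/4$ satisfy $\delta\bar c_0\le1$, and set
$$
  m_\delta=m+\delta,\quad M_\delta=m_\delta^2,\quad
  \beta_\delta(c)=\min\{c_+,1/\delta\}.
$$
We abbreviate $\beta=\beta_\delta(c)$, $Z=\na\mu-\beta\na p$, and $J=M_\delta(\phi)Z$, and we consider
\begin{align}
  &\pa_t\phi=\diver J,\qquad
  \pa_tc=\diver\big(\beta e^{-\phi}\na p-\beta J+\delta\na c\big), \label{a1}\\
  &\mu=-\Delta\phi+F'(\phi)+\chi(1-2\phi)-c,\qquad p=c+1-\phi, \label{a2}
\end{align}
with no-flux and Neumann conditions and initial datum $(\phi_0^\delta,c_0)$. Here $\phi_0^\delta=\phi_0$ if $0<\bar\phi_0<1$. In the remaining cases $\phi_0\equiv0$ and $\phi_0\equiv1$, we take $\phi_0^\delta=\delta$ and $\phi_0^\delta=1-\delta$, respectively. The energy dissipation is
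$$
  \D_1=\int_\Omega\big(M_\delta(\phi)|Z|^2+\beta e^{-\phi}|\na p|^2\big)dx.
$$

\subsection{Faedo--Galerkin approximation}

\begin{lemma}[Solvability of the approximate problem]\label{lem.app}
There is a global solution with $0<\phi<1$ and $c\ge0$ a.e.\ such that, for all $T>0$,
\begin{align*}
  &\phi\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;\dom(\Delta_N)),\quad
  c,\ \mu\in L^2(0,T;H^1(\Omega)), \\
  &\pa_t\phi,\ \pa_tc\in L^2(0,T;H^1(\Omega)'),\quad F'(\phi)\in L^2(\Omega_T).
\end{align*}
Equations \eqref{a1} hold in $L^2(0,T;H^1(\Omega)')$, and \eqref{a2} holds a.e. The means of $\phi$ and $c$ are conserved. The energy is absolutely continuous in time, and
\begin{equation}\label{3.en}
  \frac{dE}{dt}+\D_1+\frac\delta2\|\na c\|^2\le\frac\delta2\|\na\phi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge4$, define $F_n\in C^2(\R)$ by $F_n''=1/\max\{m,1/n\}$, $F_n'(1/2)=0$, and $F_n(1/2)=F(1/2)$. Then $F_n\le F$ and $|F_n'|\nearrow|F'|$ on $(0,1)$, and $F_n(s)\ge\frac n2\operatorname{dist}(s,[0,1])^2-\log2$. For large $n$, the corresponding energy density satisfies $f_n\ge(\phi^2+c^2)/4-C$, with $C$ independent of $n$. We replace $F$ by $F_n$, and we evaluate $M_\delta(\phi)$ and $e^{-\phi}$ at the projection of $\phi$ onto $[0,1]$.

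Let $X_N$ be the span of the first $N$ Neumann eigenfunctions. It contains the constants, and the $L^2$ projection $\Pi_N$ onto $X_N$ is a contraction in $H^1(\Omega)$. By Peano's theorem, the Galerkin system for $(\phi,c,\mu)\in X_N^3$ with initial datum $\Pi_N(\phi_0^\delta,c_0)$ has a local solution. We test the three equations with $\mu$, $p$, and $\pa_t\phi$. The regularized energy $E_n$ then satisfies
\begin{equation}\label{3.id}
  \frac{dE_n}{dt}+\D_1=-\delta\int_\Omega\na c\cdot(\na c-\na\phi)dx,
\end{equation}
and hence \eqref{3.en}. The initial energy tends to $E_n(\phi_0^\delta,c_0)\le E(\phi_0^\delta,c_0)$ as $N\to\infty$. By Gronwall's lemma, the solution is global. Since $\beta\le1/\delta$ and $M_\delta\ge\delta^2$, we also obtain, for $N$ large depending on $n$,
\begin{align}\label{3.bd}
  &\|\phi\|_{L^\infty(0,T;H^1(\Omega))}+\|c\|_{L^\infty(0,T;L^2(\Omega))}
  +\|(\na c,\na\mu)\|_{L^2(\Omega_T)} \\
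  &\phantom{xx}+\|(\pa_t\phi,\pa_tc)\|_{L^2(0,T;H^1(\Omega)')}\le C(\delta,T).
  \nonumber
\end{align}
For fixed $n$, the mean of $\mu$ is bounded because $F_n'$ is Lipschitz continuous. By the Aubin--Lions lemma \cite{Sim87}, $\phi$ and $c$ converge strongly in $L^2(\Omega_T)$ along a subsequence $N\to\infty$. All coefficients are bounded and continuous, and the fluxes are linear in the gradients. The limit therefore solves the problem with potential $F_n$ and satisfies \eqref{3.bd}.

Next, we let $n\to\infty$, using a standard argument for singular potentials \cite{MiZe04}. We write $-\Delta\phi+F_n'(\phi)=g$, where $g=\mu-\chi(1-2\phi)+c$. The conserved mean $\bar\phi$ lies in $(0,1)$. Hence $|F_n'(s)|\le CF_n'(s)(s-\bar\phi)+C$ on $\R$, uniformly in $n$. Testing with $1$ and with $\phi-\bar\phi$ gives
$$
  |\bar g|\le C\|F_n'(\phi)\|_{L^1(\Omega)}\le C+C\|\na g\|\,\|\na\phi\|,
$$
so $g$ is bounded in $L^2(0,T;H^1(\Omega))$. Testing with $F_n'(\phi)$ gives $\|F_n'(\phi)\|\le\|g\|$. Thus $F_n'(\phi)$ and $\Delta\phi$ are bounded in $L^2(\Omega_T)$. We pass to the limit as before, along a diagonal sequence that works for all $T$. By Fatou's lemma, the limit satisfies $0<\phi<1$ a.e., and the a.e.\ convergence identifies the weak limit of the potentials as $F'(\phi)$.

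Since $\beta=0$ on $\{c<0\}$, the test function $\min\{c,0\}$ shows that $c\ge0$. Finally, $E+\chi\|\phi\|^2$ is convex, with subgradient $(\mu+2\chi\phi,p)$. Lemma \ref{lem.chain} yields \eqref{3.id} for $E$, and \eqref{3.en} follows.
\end{proof}

Until the end of Section \ref{sec.ent}, $(\phi,c,\mu)$ denotes this solution and $w=\Delta\phi$. Since
$$
  \int_\Omega F_n''(\phi)|\na\phi|^2dx=-\int_\Omega F_n'(\phi)w\,dx
  \le\|F'(\phi)\|\,\|w\|,
$$
we have $|\na\phi|^2/m(\phi)\in L^1(\Omega_T)$. Let $V$ have zero normal trace and satisfy $|\na\phi||V|/m(\phi)\in L^1(\Omega)$. Approximating $F'$ by $F_n'$ and using dominated convergence, we infer from \eqref{a2} that, for a.e.\ $t$,
\begin{equation}\label{3.mu}
  -\int_\Omega\na\mu\cdot Vdx
  =\int_\Omega\bigg(-w\diver V-\frac{\na\phi\cdot V}{m(\phi)}
  +(2\chi\na\phi+\na c)\cdot V\bigg)dx.
\end{equation}

\subsection{Entropy of the solute}

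If $\bar c_0>0$, we define
$$
  L(c)=\int_{\bar c_0}^c\int_{\bar c_0}^y\frac{dzdy}{\beta_\delta(z)},
  \quad\mbox{which satisfies}\quad
  0\le L(c)\le\frac{(c-\bar c_0)^2}{\bar c_0}\quad\mbox{for }c\ge0.
$$
Indeed, $L''\le1/\bar c_0$ on $[\bar c_0,\infty)$, and $L(c)=c\log(c/\bar c_0)-c+\bar c_0$ on $[0,\bar c_0]$. If $\bar c_0=0$, then $c\equiv0$, and we set $L=0$. From now on, differential inequalities are understood in integrated form over arbitrary intervals $[t_1,t_2]\subset[0,\infty)$.

\begin{lemma}[Entropy inequality for $c$]\label{lem.L}
It holds that
$$
  \frac{d}{dt}\int_\Omega L(c)dx+\int_\Omega e^{-\phi}|\na c|^2dx
  \le\int_\Omega(J+e^{-\phi}\na\phi)\cdot\na c\,dx.
$$
\end{lemma}

\begin{proof}
We may assume that $\bar c_0>0$. For $\eta>0$, define $L_\eta$ like $L$, with $\beta_\delta+\eta$ in place of $\beta_\delta$. Lemma \ref{lem.chain} gives
$$
  \frac{d}{dt}\int_\Omega L_\eta(c)dx
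  \le\int_\Omega\frac{\beta}{\beta+\eta}(J-e^{-\phi}\na p)\cdot\na c\,dx,
$$
where we dropped the artificial diffusion. As $\eta\to0$, we have $L_\eta\nearrow L$. Since $\na c=0$ a.e.\ on $\{c=0\}$, the claim follows by dominated convergence.
\end{proof}

\section{The weighted entropy}\label{sec.ent}

Set $s_*=\bar\phi_0$ if $0<\bar\phi_0<1$ and $s_*=1/2$ otherwise. We fix $\eps=\frac14\min\{s_*,1-s_*\}$ in \eqref{2.rho} and let $0<\alpha\le1/4$. Throughout this section, $C$ depends only on $\Omega$, $\chi$, $s_*$, and $\bar c_0$. In particular, it is independent of $\alpha$, $\delta$, and $t$. The approximate solution does not depend on $\alpha$.

\subsection{Construction of the weight}

For $s\in[0,1]$, let $\sigma(s)=\min\{s,1-s\}+\delta$. Then $\sigma/2\le m_\delta\le\sigma\le1$. With $\kappa(y)=1-(1-y)_+^3$, we define
$$
  \omega(x,s)=1-(1-\omega_1)(1-\omega_2),\quad\mbox{where }
  \omega_1=\kappa\Big(\frac{\sigma(s)}{\rho(x)}\Big)^\alpha,\quad
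  \omega_2=\Big(\frac{\delta}{\sigma(s)}\Big)^\alpha.
$$
The function $\omega_1$ is the weight described in the introduction. The correction $\omega_2$ makes $\na_x\omega$ vanish at $s=0$ and $s=1$, which is needed to handle the singular potential.

\begin{lemma}[Properties of the weight]\label{lem.om}
The function $\omega$ belongs to $C^2(\Omega\times[0,1])$ and satisfies $\max\{\sigma^\alpha,4m\}\le\omega\le1$. On $\{\sigma\ge\rho\}$, it equals one and its derivatives up to order two vanish. On $\{\sigma<\rho\}$, for $\theta\in\{1/2,1\}$ and $1\le i+j\le2$,
\begin{equation}\label{4.om}
  |\pa_s^i\na_x^j\omega^\theta|\le\frac{C\alpha\omega^\theta}{\sigma^ir^j},
  \qquad |\na_x\omega|\le\frac{C\alpha\omega m}{\sigma r}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\kappa\in C^2$ and $\kappa=1$ on $[1,\infty)$. Since $\rho\le1/8$, the kink of $\sigma$ at $s=1/2$ lies in the interior of the region where $\omega=1$. Moreover,
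$$
  \max\{\omega_1,\omega_2\}\le\omega\le\min\{1,\omega_1+\omega_2\}.
$$
On $(0,1]$, we have $y\le\kappa(y)\le3y$ and $|y\kappa'|+|y^2\kappa''|\le C\kappa$. Thus, on $\{\sigma<\rho\}$, we obtain $\omega\ge(\sigma/\rho)^\alpha\ge\sigma^\alpha$ and $\omega\ge\sigma/\rho\ge4m$. On $\{\sigma\ge\rho\}$, both bounds are trivial.

By \eqref{2.rho}, the derivatives $\pa_s^i\na_x^j$ of $\log\omega_1$ and $\log\omega_2$ are bounded by $C\alpha\sigma^{-i}r^{-j}$ on $\{\sigma<\rho\}$. Hence the first estimate in \eqref{4.om} holds for $\omega_1$ and $\omega_2$. By the product and chain rules, it also holds for $\omega=\omega_1+\omega_2-\omega_1\omega_2$ and for $\sqrt\omega$. The second estimate follows from $\na_x\omega=(1-\omega_2)\na_x\omega_1$ and $1-\omega_2\le1-\delta/\sigma\le2m/\sigma$.
\end{proof}

We introduce the entropy densities
$$
  \Phi_\delta(s)=\int_{s_*}^s\int_{s_*}^y\frac{dzdy}{M_\delta(z)},\qquad
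  G(x,s)=\int_{s_*}^s\omega(x,y)\Phi_\delta'(y)dy,
$$
and we set $\Lambda=M_\delta\Phi_\delta'$. Since $M_\delta\ge\sigma^2/4$ and $|M_\delta'|\le2\sigma$,
\begin{equation}\label{4.La}
  |\Phi_\delta'|\le C/\sigma,\quad|\Lambda|\le C\sigma,\quad|\Lambda'|\le C
  \quad\mbox{on }[0,1].
\end{equation}
In particular, $M_\delta\pa_s^2G=\omega+\Lambda\pa_s\omega\ge(1-C\alpha)\omega$, so $G$ is convex in $s$ for small $\alpha$.

\begin{lemma}[Size of the entropy]\label{lem.G}
For all $x\in\Omega$ and $s\in[0,1]$,
$$
  0\le G(x,s)\le C\big(\alpha^{-1}+|\log r(x)|\big)(s-s_*)^2.
$$
\end{lemma}

\begin{proof}
The lower bound holds because $\Phi_\delta'$ has the sign of $s-s_*$. If $\sigma(s)\ge2\eps$, then $\sigma\ge2\eps$ between $s_*$ and $s$, and $G=\Phi_\delta\le C(s-s_*)^2$. Otherwise $|s-s_*|\ge2\eps$, and \eqref{4.La} gives
$$
  G\le C\int_0^1\frac{\omega_1+\omega_2}{\sigma}ds
  \le C\int_0^\rho\Big(\frac{3y}{\rho}\Big)^\alpha\frac{dy}{y}
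  +C\int_\rho^1\frac{dy}{y}
  +C\int_\delta^1\Big(\frac\delta y\Big)^\alpha\frac{dy}{y}.
$$
The right-hand side is at most $C(\alpha^{-1}+|\log\rho|)$.
\end{proof}

\subsection{Elliptic estimates}

We fix a time at which $\phi\in\dom(\Delta_N)$, $c\in H^1(\Omega)$, and $|\na\phi|^2/m(\phi)\in L^1(\Omega)$. We write $\sigma$, $m$, $\Lambda$ for their values at $\phi(x)$, and we set
$$
  q=\omega(x,\phi),\quad A=\{\sigma<\rho\},\quad A_*=\{\sigma<2\eps\},\quad
  Q=\bigg(\frac{|\na\phi|^2}{\sigma}+1\bigg)\one_A.
$$
The entropy dissipation is
$$
  \D_2=\int_\Omega\bigg(qw^2+\frac qm|\na\phi|^2+|\na c|^2\bigg)dx.
$$
By Lemma \ref{lem.om}, $4\|\na\phi\|^2\le\D_2$.

As $\sigma\ge\delta$, the set $A$ lies in a compact subset of $\Omega$. Since $\phi\in H^2_{\rm loc}\cap W^{1,4}_{\rm loc}$, it follows that $Q\in L^2(\Omega)$ and that $q^\theta-1\in H^2(\Omega)$ has compact support. On $A$, we have $m\le\sigma\le r^2\le r$ and $|\na\phi|/r\le Q$. The chain rule and \eqref{4.om} therefore give, for $\theta\in\{1/2,1\}$,
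\begin{equation}\label{4.q}
\begin{aligned}
  \sigma|\na q^\theta|&\le C\alpha q^\theta\Big(|\na\phi|+\frac\sigma r\Big)\one_A,\\
  |\na q^\theta||\na\phi|+\sigma|\Delta q^\theta|&\le C\alpha q^\theta(|w|+Q).
\end{aligned}
\end{equation}
We apply Lemma \ref{lem.key} to the auxiliary function
\begin{equation}\label{4.v}
  v=\begin{cases}\sigma\sqrt q&\mbox{if }\phi\le1/2,\\
  1+2\delta-\sigma\sqrt q&\mbox{if }\phi\ge1/2.\end{cases}
\end{equation}
It is a $C^2$ function of $(x,\phi)$ and equals $\phi+\delta$ outside $A$. Hence $v\in\dom(\Delta_N)$, and
\begin{equation}\label{4.vphi}
  0<v\le2,\quad|v-\phi-\delta|\le\rho,\quad
  |\na\phi|^2\le|\na v|^2+\sqrt q\,Q.
\end{equation}
For the last inequality, note that $\na v=\na\phi$ a.e.\ outside $A$, while $|\na\phi|^2\le\sigma Q\le\sqrt q\,Q$ on $A$.

\begin{lemma}[Control of the error terms]\label{lem.err}
For sufficiently small $\alpha$,
$$
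  \int_\Omega\Big(qQ^2+(\Delta v)^2+c\big(|\na\phi|^2+\one_A\big)\Big)dx
  \le C(\D_2+|A_*|).
$$
\end{lemma}

\begin{proof}
Differentiating \eqref{4.v} and using \eqref{4.q}, we find that
\begin{equation}\label{4.dv}
\begin{aligned}
  |\na v-\sqrt q\,\na\phi|&\le C\alpha\sqrt q\Big(|\na\phi|+\frac\sigma r\Big)\one_A,\\
  |\Delta v|&\le C\sqrt q\,|w|+C\alpha\sqrt q\,Q.
\end{aligned}
\end{equation}
For small $\alpha$, this gives $\sqrt q\,|\na\phi|\le2|\na v|+C\sqrt q\,\sigma/r$ on $A$. Since $\sigma\le r^2$ there,
$$
  qQ^2\le C\bigg(\frac{|\na v|^4}{(\sigma\sqrt q)^2}+1\bigg)\one_A.
$$
Let $v_1=v$ and $v_2=1+2\delta-v$. Then $\min\{v_1,v_2\}=\sigma\sqrt q\ge\delta^2$, and $\sigma\sqrt q<\rho$ on $A$. Furthermore, $\{v_i<2\rho\}\subset A_*$, because $q=1$ outside $A$. Lemma \ref{lem.key}, applied to $v_1$ and $v_2$, and \eqref{4.dv} yield
$$
  \int_\Omega qQ^2dx\le C\|\Delta v\|^2+C|A_*|
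  \le C\int_\Omega qw^2dx+C\alpha^2\int_\Omega qQ^2dx+C|A_*|.
$$
We absorb the term with the factor $\alpha^2$. This proves the estimates for $qQ^2$ and $(\Delta v)^2$.

For the remaining term, let $b=|c-\bar c_0|$. Then $c\le\bar c_0+b$, and $\|b\|\le C\|\na c\|$ by the Poincar\'e inequality. Testing $\Delta v$ with $v\min\{b,n\}\in H^1(\Omega)$ and letting $n\to\infty$, we obtain
$$
  \int_\Omega b|\na v|^2dx\le2\|b\|\,\|\Delta v\|+2\|\na c\|\,\|\na v\|.
$$
By \eqref{4.dv}, $\|\na v\|^2\le C(\|\na\phi\|^2+|A|)$. In view of \eqref{4.vphi},
$$
  \int_\Omega c(|\na\phi|^2+\one_A)dx
  \le\bar c_0(\|\na\phi\|^2+|A|)+\int_\Omega b|\na v|^2dx
  +\|b\|\big(\|\sqrt q\,Q\|+|A|^{1/2}\big).
$$
Each term on the right-hand side is bounded by $C(\D_2+|A_*|)$.
\end{proof}

\subsection{The combined inequality}

We define
$$
  \mathcal F=\frac2\alpha E(\phi,c)+\int_\Omega\big(G(x,\phi)+L(c)\big)dx,
$$
which is a continuous function of time.

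\begin{proposition}[Energy--entropy inequality]\label{prop.F}
There exists $\alpha_0\in(0,1/4]$, depending only on $\Omega$, $\chi$, $s_*$, and $\bar c_0$, such that for $\alpha\le\alpha_0$ and $\delta\le\alpha^2$,
\begin{equation}\label{4.F}
  \frac{d\mathcal F}{dt}+\frac1{20}\D_2
  \le2(\chi-1)_+\|\na\phi\|^2+C\alpha|A_*|.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $\delta$, the function $\pa_sG(x,\phi)=q\Phi_\delta'(\phi)$ belongs to $L^2(0,T;H^1(\Omega))$. By Lemma \ref{lem.chain},
$$
  \frac{d}{dt}\int_\Omega G(x,\phi)dx=-\int_\Omega Z\cdot Vdx,\quad
  V:=M_\delta(\phi)\na\big(q\Phi_\delta'(\phi)\big)=q\na\phi+\Lambda\na q.
$$
The field $V-\na\phi$ lies in $H^1(\Omega;\R^d)$ and has compact support. Thus $V$ has zero normal trace, and
$$
  \diver V=qw+(1+\Lambda')\na q\cdot\na\phi+\Lambda\Delta q.
$$
We deduce from \eqref{4.La}, \eqref{4.q}, and both estimates in \eqref{4.om} that
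\begin{equation}\label{4.V}
\begin{aligned}
  |\diver V-qw|&\le C\alpha q(|w|+Q),\\
  |V-q\na\phi|&\le C\alpha q\Big(|\na\phi|+\frac mr\Big)\one_A.
\end{aligned}
\end{equation}
In particular, $|V|\le C(|\na\phi|+\one_A)$ and $|\na\phi||V|/m\in L^1(\Omega)$. Hence \eqref{3.mu} applies:
\begin{align*}
  \frac{d}{dt}\int_\Omega G\,dx
  &=-\int_\Omega w\diver Vdx-\int_\Omega\frac{\na\phi\cdot V}{m}dx
  +\int_\Omega(2\chi\na\phi+\na c)\cdot Vdx \\
  &\phantom{xx}+\int_\Omega\beta\na p\cdot Vdx=:K_1+K_2+K_3+K_4.
\end{align*}
Let $\mathcal R=\D_2+|A_*|$. By \eqref{4.V} and Lemma \ref{lem.err},
$$
  K_1\le-\int_\Omega qw^2dx+C\alpha\int_\Omega q(w^2+Q^2)dx
  \le-\int_\Omega qw^2dx+C\alpha\mathcal R.
$$
On $A$, we have $|\na\phi|/r\le|\na\phi|^2/m+1$. Consequently,
$$
  K_2\le-\int_\Omega\frac qm|\na\phi|^2dx
  +C\alpha\int_Aq\bigg(\frac{|\na\phi|^2}{m}+\frac{|\na\phi|}{r}\bigg)dx
  \le-\int_\Omega\frac qm|\na\phi|^2dx+C\alpha\mathcal R.
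$$
Since $q\le1$ and $\beta\le c$, Young's inequality and Lemma \ref{lem.err} give
\begin{align*}
  K_3&\le\int_\Omega\big(2\chi|\na\phi|^2+|\na c||\na\phi|\big)dx
  +C\alpha\mathcal R, \\
  K_4&\le\alpha\int_\Omega c|V|^2dx+\frac1{4\alpha}\int_\Omega\beta|\na p|^2dx
  \le C\alpha\mathcal R+\frac{\D_1}{\alpha}.
\end{align*}
We add the inequality of Lemma \ref{lem.L}, in which $\int_\Omega J\cdot\na c\,dx\le\alpha\D_2+\D_1/\alpha$. With $a=e^{-\phi}$, this leads to
\begin{align*}
  &\frac{d}{dt}\int_\Omega(G+L)dx+\int_\Omega(qw^2+Y)dx
  \le C\alpha\mathcal R+\frac2\alpha\D_1,\quad\mbox{where} \\
  &Y=\Big(\frac qm-2\chi\Big)|\na\phi|^2-(1+a)|\na c||\na\phi|+a|\na c|^2.
\end{align*}
As $1/e\le a\le1$, we have $(1+a)^2/(3a)\le(2+e+1/e)/3<1.7$. Therefore,
$$
  (1+a)|\na c||\na\phi|\le\frac{3a}{4}|\na c|^2+1.7\,|\na\phi|^2.
$$
Using $q/m\ge4$, $1-3.7/4>1/14$, and $1/(4e)>1/14$, we conclude that
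$$
  Y\ge\frac1{14}\Big(\frac qm|\na\phi|^2+|\na c|^2\Big)-2(\chi-1)_+|\na\phi|^2.
$$
Finally, \eqref{3.en} and $\delta\le\alpha^2$ imply that $(2/\alpha)(dE/dt+\D_1)\le\alpha\D_2$. Adding this inequality and choosing $\alpha_0$ small enough proves \eqref{4.F}.
\end{proof}

\section{The limit $\delta\to0$}\label{sec.lim}

We now attach the index $\delta$ to the approximate solution and to the quantities derived from it. In this section, constants may depend on the data, $T$, and $\alpha$, but not on $\delta$.

\subsection{Uniform estimates independent of $\delta$}

\begin{lemma}[Uniform bounds]\label{lem.unif}
Let $\alpha\le\alpha_0$ and $\delta\le\alpha^2$. Then $\phi_\delta$ is bounded in $L^\infty(0,T;H^1(\Omega))$, $c_\delta$ is bounded in $L^\infty(0,T;L^2(\Omega))$, and the functions
\begin{align}
  &m_\delta(\phi_\delta)Z_\delta,\quad
  \sqrt{\beta_\delta(c_\delta)}\,\na p_\delta,\quad
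  \na c_\delta,\quad\sqrt{c_\delta}\,\na\phi_\delta, \label{5.a} \\
  &\Delta v_\delta,\quad\sqrt{q_\delta}\,Q_\delta,\quad
  m(\phi_\delta)^{\alpha/2}w_\delta,\quad
  m(\phi_\delta)^{(\alpha-1)/2}\na\phi_\delta \label{5.b}
\end{align}
are bounded in $L^2(\Omega_T)$. Moreover, $\pa_t\phi_\delta$ is bounded in $L^2(0,T;H^1(\Omega)')$, and $\pa_tc_\delta$ is bounded in $L^2(0,T;H^k(\Omega)')$ for $k>d/2+1$.
\end{lemma}

\begin{proof}
Inequality \eqref{3.en} and Gronwall's lemma bound the energy and $\int_0^T\D_1dt$. The functional $\mathcal F$ is bounded from below. Its initial value is bounded from above by Lemma \ref{lem.G}, since $\log r\in L^1(\Omega)$. Thus \eqref{4.F} bounds $\int_0^T\D_2dt$. The remaining estimates in \eqref{5.a}--\eqref{5.b} follow from Lemma \ref{lem.err} and $q_\delta\ge m(\phi_\delta)^\alpha$. Finally, the two fluxes in \eqref{a1} are bounded in $L^2(\Omega_T)$ and $L^2(0,T;L^1(\Omega))$, respectively.
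\end{proof}

\subsection{Compactness argument}

We prove Theorem \ref{thm.ex}. All limits are taken along a diagonal sequence $\delta\to0$ that works for every $T$. In Steps 1--3, we fix $\alpha=\alpha_0$.

\subsubsection*{Step 1: Convergence of $(\phi_\delta,c_\delta)$ and of the fluxes}

By Lemma \ref{lem.unif} and the Aubin--Lions lemma,
$$
  \phi_\delta\to\phi\ \mbox{in }C([0,T];L^2(\Omega)),\qquad
  c_\delta\to c\ \mbox{in }L^2(\Omega_T)\cap C([0,T];H^k(\Omega)').
$$
We may assume that both sequences converge a.e. Their gradients converge weakly in $L^2(\Omega_T)$, and we have $0\le\phi\le1$ and $c\ge0$. For every $t$, the pair $(\phi_\delta,c_\delta)(t)$ converges weakly in $H^1(\Omega)\times L^2(\Omega)$. Since $|\beta_\delta(c_\delta)-c|\le|c_\delta-c|+|\beta_\delta(c)-c|$, also $\beta_\delta(c_\delta)\to c$ in $L^2(\Omega_T)$.

Set $I_\delta=m(\phi_\delta)Z_\delta$. By \eqref{5.a}, $I_\delta\rightharpoonup I$ weakly in $L^2(\Omega_T)$, and
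$$
  |J_\delta-m(\phi_\delta)I_\delta|\le2\delta\,m_\delta(\phi_\delta)|Z_\delta|
  \to0\quad\mbox{in }L^2(\Omega_T).
$$
Hence $J_\delta\rightharpoonup m(\phi)I$ weakly in $L^2(\Omega_T)$, and the flux in the equation for $c_\delta$ converges weakly in $L^1(\Omega_T)$ to $c(e^{-\phi}\na p-m(\phi)I)$. This proves \eqref{w1} and \eqref{w2}.

In the same way, $\sqrt{\beta_\delta(c_\delta)}\,\na p_\delta\rightharpoonup\sqrt c\,\na p$ and $\sqrt{c_\delta}\,\na\phi_\delta\rightharpoonup\sqrt c\,\na\phi$ weakly in $L^2(\Omega_T)$. Therefore $\sqrt c\,\na c\in L^2(\Omega_T)$, and the Poincar\'e inequality gives $c^{3/2}\in L^2(0,T;H^1(\Omega))$.

\subsubsection*{Step 2: Strong convergence of $(\na\phi_\delta)$}

We have $|\sigma\sqrt\omega-\sigma\sqrt{\omega_1}|\le\sigma\sqrt{\omega_2}\le\delta^{\alpha/2}$, and $\omega_1$ is a continuous function of $\sigma$ and $x$. By \eqref{4.v}, $v_\delta$ therefore converges a.e.\ and boundedly to some $v$. The inequality
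$$
  \|\na(v_\delta-v_{\delta'})\|^2
  \le\|\Delta(v_\delta-v_{\delta'})\|\,\|v_\delta-v_{\delta'}\|
$$
and \eqref{5.b} show that $\na v_\delta$ converges strongly in $L^2(\Omega_T)$. By \eqref{4.vphi} and \eqref{5.b}, the sequence $|\na\phi_\delta|^2$ is then uniformly integrable on $\Omega_T$.

We test $w_\delta=\Delta\phi_\delta$ with $m(\phi_\delta)(\phi_\delta-\phi)$:
\begin{align*}
  &\int_{\Omega_T}m(\phi_\delta)\na\phi_\delta\cdot\na(\phi_\delta-\phi)dxdt \\
  &\phantom{xx}=-\int_{\Omega_T}\big(m(\phi_\delta)w_\delta
  +m'(\phi_\delta)|\na\phi_\delta|^2\big)(\phi_\delta-\phi)dxdt\to0.
\end{align*}
As $m(\phi_\delta)\na\phi$ converges strongly, we infer that $m(\phi_\delta)|\na(\phi_\delta-\phi)|^2\to0$ in $L^1(\Omega_T)$. So we may assume that $\na\phi_\delta\to\na\phi$ a.e.\ on $P=\{0<\phi<1\}$.

For $\eta\in(0,1)$, \eqref{5.b} and $\alpha\le1/4$ give
$$
  \int_{\{m(\phi_\delta)<\eta\}}m(\phi_\delta)^{-1/2}|\na\phi_\delta|^2dxdt
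  \le C\eta^{1/4}.
$$
Thus $m(\phi_\delta)^{-1/2}|\na\phi_\delta|^2$ is uniformly integrable. Its integral over $\Omega_T\setminus P$ tends to zero, because $m(\phi_\delta)\to0$ a.e.\ on this set. Vitali's theorem yields
\begin{equation}\label{5.grad}
  m(\phi_\delta)^{-1/4}\na\phi_\delta\to m(\phi)^{-1/4}\na\phi,\quad
  \na\phi_\delta\to\na\phi\quad\mbox{strongly in }L^2(\Omega_T).
\end{equation}

\subsubsection*{Step 3: Identification of $w$ and $I$}

By \eqref{5.b}, $m(\phi_\delta)^{1/4}w_\delta\rightharpoonup z$ weakly in $L^2(\Omega_T)$. We define $w=m(\phi)^{-1/4}z$ on $P$ and $w=0$ elsewhere. Together with \eqref{5.grad}, this gives
\begin{align*}
  m(\phi_\delta)w_\delta&\rightharpoonup m(\phi)w
  &&\mbox{weakly in }L^2(\Omega_T), \\
  m'(\phi_\delta)w_\delta\na\phi_\delta&\rightharpoonup m'(\phi)w\na\phi
  &&\mbox{weakly in }L^1(\Omega_T).
\end{align*}
Identity \eqref{w3} holds for $(\phi_\delta,w_\delta)$ and passes to the limit by \eqref{5.grad}.

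Let $\Psi$ be as in Definition \ref{def}. Then $V=m(\phi_\delta)\Psi$ is admissible in \eqref{3.mu}, and we obtain
\begin{align*}
  \int_{\Omega_T}I_\delta\cdot\Psi\,dxdt
  &=\int_{\Omega_T}(w_\delta+c_\delta)\big(m(\phi_\delta)\diver\Psi
  +m'(\phi_\delta)\na\phi_\delta\cdot\Psi\big)dxdt \\
  &\phantom{xx}+\int_{\Omega_T}\big((1-2\chi m(\phi_\delta))\na\phi_\delta
  -m(\phi_\delta)\beta_\delta(c_\delta)\na p_\delta\big)\cdot\Psi\,dxdt.
\end{align*}
Every term converges, and \eqref{w4} follows. Hence $(\phi,c)$ is a global weak solution.

\subsubsection*{Step 4: Properties {\rm(i)} and {\rm(ii)}}

We integrate \eqref{3.en} over $(s,t)$. The right-hand side is $O(\delta)$, and $|I_\delta|^2\le M_\delta(\phi_\delta)|Z_\delta|^2$. The energy at time $t$ and the dissipation are lower semicontinuous under the convergences of Step 1. The energy at time $s$ converges for $s=0$. By \eqref{5.grad} and the strong convergence of $c_\delta$, it also converges for a.e.\ $s>0$ along a subsequence. This proves (i).

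For (ii), it suffices to consider small $\gamma$. We use that Lemma \ref{lem.unif} holds for every $\alpha\le\alpha_0$. Taking $\alpha=2\gamma$, any weak limit $z_\gamma$ of $m(\phi_\delta)^\gamma w_\delta$ in $L^2(\Omega_T)$ satisfies $m(\phi)^{1/4-\gamma}z_\gamma=z$. Thus $z_\gamma=m(\phi)^\gamma w$ on $P$. The $L^2$ bound for $m(\phi)^{\gamma-1/2}\na\phi$ follows from Fatou's lemma.

Next, take $\alpha=4\gamma$. On $A_\delta$, we have $\sigma(\phi_\delta)^{\alpha-2}|\na\phi_\delta|^4\le q_\delta Q_\delta^2$. On $K\setminus A_\delta$, we have $\sigma(\phi_\delta)\ge\min_K\rho>0$ and $\na\phi_\delta=\na v_\delta$. Interior regularity and the Gagliardo--Nirenberg inequality show that
$$
  \|\na v_\delta\|_{L^4(K)}^4\le C(K)\big(1+\|\Delta v_\delta\|^2\big).
$$
Hence $\sigma(\phi_\delta)^{\gamma-1/2}\na\phi_\delta$ is bounded in $L^4((0,T)\times K)$, and Fatou's lemma applies again. Finally, the function $v$ from Step 2 belongs to $L^2(0,T;\dom(\Delta_N))$, and $|v-\phi|\le\rho\le d_\Omega^2$ by \eqref{4.vphi}.

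\subsubsection*{Step 5: Data of finite entropy}

Let $\log m(\phi_0)\in L^1(\Omega)$. Then $\phi_0^\delta=\phi_0$. Lemma \ref{lem.chain} and \eqref{3.mu} with $V=\na\phi_\delta$ give
$$
  \frac{d}{dt}\int_\Omega\Phi_\delta(\phi_\delta)dx+\|w_\delta\|^2
  \le\int_\Omega\big(2\chi\na\phi_\delta+\na c_\delta
  +\beta_\delta(c_\delta)\na p_\delta\big)\cdot\na\phi_\delta\,dx.
$$
By \eqref{5.a}, the right-hand side is bounded in $L^1(0,T)$. As $\delta\searrow0$, the functions $\Phi_\delta$ increase to a function $\Phi$ with $\Phi''=1/M$, and $1+\Phi$ is comparable to $-\log m$. Therefore $w_\delta$ is bounded in $L^2(\Omega_T)$, and $\int_\Omega\Phi_{\delta'}(\phi_\delta(t))dx\le C$ for $\delta\le\delta'$ and $t\le T$. Letting first $\delta\to0$ and then $\delta'\to0$, we obtain $\log m(\phi)\in L^\infty(0,T;L^1(\Omega))$. In particular, $P$ has full measure. Consequently, $\phi\in L^2(0,T;\dom(\Delta_N))$ and $w=\Delta\phi$. If $\pa\Omega\in C^2$, then $\dom(\Delta_N)\hookrightarrow H^2(\Omega)$. The proof of Theorem \ref{thm.ex} is complete. \qed

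\section{Large-time behavior and pure phases}\label{sec.long}

\subsection{Proof of Theorem \ref{thm.decay}}

We work with the approximate solution and omit the index $\delta$. Now $s_*=\bar\phi_0$ is the mean of $\phi$. On $A_*$, we have $|\phi-\bar\phi_0|\ge2\eps$. Hence the Poincar\'e inequality gives
$$
  |A_*|\le C\|\phi-\bar\phi_0\|^2\le C\|\na\phi\|^2\le C\D_2.
$$
We fix $\alpha$ so small that \eqref{4.F} becomes $d\mathcal F/dt+\D_2/40\le0$ for all $\delta\le\alpha^2$. In the rest of the proof, constants may depend on this $\alpha$.

Let $\xi=\phi-\bar\phi_0$, $\eta=c-\bar c_0$, and $\mathcal N=\|\xi\|_{H^1(\Omega)}^2+\|\eta\|^2$. By conservation of the means,
$$
  E(\phi,c)-E(\bar\phi_0,\bar c_0)=\frac12\|\na\phi\|^2
  +\int_\Omega\Big(R-\chi\xi^2-\xi\eta+\frac{\eta^2}{2}\Big)dx,
$$
where $R=F(\phi)-F(\bar\phi_0)-F'(\bar\phi_0)\xi$. Since $F''\ge4$, and since $F$ is bounded on $[0,1]$ and smooth near $\bar\phi_0$, we have $2\xi^2\le R\le C\xi^2$. For $\chi\le1$, the integrand thus lies between $(\xi^2+\eta^2)/6$ and $C(\xi^2+\eta^2)$.

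Lemma \ref{lem.G}, H\"older's inequality, and the Sobolev embedding yield, for sufficiently large $k$,
$$
  0\le\int_\Omega G(x,\phi)dx
  \le C\big(1+\|\log r\|_{L^k(\Omega)}\big)\|\xi\|_{L^{2k/(k-1)}(\Omega)}^2
  \le C\|\xi\|_{H^1(\Omega)}^2.
$$
Moreover, $0\le\int_\Omega L(c)dx\le C\|\eta\|^2$. Hence $\mathcal F_0=\mathcal F-(2/\alpha)E(\bar\phi_0,\bar c_0)$ satisfies
$$
  C^{-1}\mathcal N\le\mathcal F_0\le C\mathcal N\le C'\D_2,
$$
uniformly in $\delta$. It follows that $d\mathcal F_0/dt+\lambda\mathcal F_0\le0$ for some $\lambda>0$, and Gronwall's lemma gives $\mathcal N(t)\le Ce^{-\lambda t}\mathcal N(0)$. This estimate passes to the limit $\delta\to0$ by weak lower semicontinuity. \qed

\subsection{Proof of Proposition \ref{prop.sharp}}

We apply \eqref{2.ibp} to $v=\phi+\eta$ with a fixed smooth cutoff function, use Young's inequality, and let $\eta\to0$. This shows that
$$
  |\na\phi|^2/\phi\in L^2(0,T;L^2_{\rm loc}(\Omega)).
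$$
We may take $w=\Delta\phi$ in \eqref{w4}, since $w=\Delta\phi$ on $\{0<\phi<1\}$ and $\diver(m(\phi)\Psi)=0$ a.e.\ elsewhere. Furthermore,
$$
  c\na p=\tfrac23\sqrt c\,\na c^{3/2}-c\na\phi
  \in L^{4/3}(0,T;L^{4/3}_{\rm loc}(\Omega)).
$$
By mollification, \eqref{w4} therefore extends to all $\Psi\in L^2(0,T;H^1(\Omega;\R^d))\cap L^4(\Omega_T;\R^d)$ that vanish for $x$ outside a compact subset of $\Omega$.

Let $\zeta\in C_0^\infty(\Omega)$ and $\Theta_\eta(s)=\eta/(s+\eta)$. The equation for $\phi$ and the usual chain rule in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ give
\begin{equation}\label{6.th}
  \int_\Omega\zeta\big(\Theta_\eta(\phi(t))-\Theta_\eta(\phi_0)\big)dx
  =-\int_0^t\int_\Omega I\cdot\Psi_\eta\,dxd\tau,
\end{equation}
where $\Psi_\eta=m(\phi)\na(\zeta\Theta_\eta'(\phi))$. The field $\one_{(0,t)}\Psi_\eta$ belongs to the extended class of test fields. For $j=1,2,3$, we have $|s^j\Theta_\eta^{(j)}(s)|\le6\vartheta_\eta(s)$, where $\vartheta_\eta(s)=\eta s/(s+\eta)^2$. Hence, on the support of $\zeta$,
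\begin{align*}
  |m(\phi)\Psi_\eta|&\le C\vartheta_\eta(\phi)(1+|\na\phi|), \\
  |\na\phi\cdot\Psi_\eta|+|\diver(m(\phi)\Psi_\eta)|
  &\le C\vartheta_\eta(\phi)\bigg(1+|\Delta\phi|+\frac{|\na\phi|^2}{\phi}\bigg).
\end{align*}
Now $0\le\vartheta_\eta\le1$, and $\vartheta_\eta\to0$ pointwise on $[0,1]$ as $\eta\to0$. By \eqref{w4} and dominated convergence, the right-hand side of \eqref{6.th} tends to zero. Since $\Theta_\eta\to\one_{\{0\}}$ pointwise, we obtain $\one_{\{\phi(t)=0\}}=\one_{\{\phi_0=0\}}$ a.e. The same argument with $1-\phi$ in place of $\phi$ treats the set $\{\phi(t)=1\}$. \qed

\end{document}
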